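# Geometric Embeddability of Complexes is ∃ℝ-hard to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest dimension in which a $k$-complex embeds geometrically lies between $k$ and $2k+1$. We show that it is hard to say more. It is $\exists\mathbb R$-hard to distinguish $k$-complexes that embed geometrically in $\mathbb R^d$ from those that do not even embed in $\mathbb R^D$, whenever $k\le d\le D\le 2k$ and $D\le 2d-O(\sqrt{d\log d})$. For every $k\ge22$, it is NP-hard to distinguish the two extreme values $k$ and $2k+1$.

## 1 Introduction

A geometric embedding of an abstract simplicial complex draws each face as a flat simplex, with no intersections other than those the complex prescribes. Let $\operatorname{gdim}(C)$ be the least $d$ such that $C$ has such an embedding in $\mathbb R^d$. A $k$-complex satisfies $k\le \operatorname{gdim}(C)\le 2k+1$, where the upper bound comes from general position.

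For **piecewise linear (PL) embeddings**, additional dimensions make the algorithmic problem easy. For $d\ge4$, PL embeddability of $k$-complexes in $\mathbb R^d$ is NP-hard if $\frac23(d-1)\le k\le d$ [15], but decidable in polynomial time if $k<\frac23(d-1)$ [6].

For **geometric embeddings**, let $\mathrm{GEM}_{k\to d}$ denote the corresponding decision problem. Skopenkov [21] conjectured NP-hardness for $\max\{3,k\}\le d\le\frac32k+1$. Abrahamsen, Kleist and Miltzow [1] proved that $\mathrm{GEM}_{k\to d}$ is $\exists\mathbb R$-complete for $d\geq3$ and $k\in\{d-1,d\}$, even if a PL embedding is given. They conjectured $\exists\mathbb R$-completeness for all $\max\{3,k\}\le d\le2k$.

These statements concern a single dimension. None of them excludes an efficient algorithm that finds $\operatorname{gdim}(C)$ up to an error of one. We therefore consider the problem $\mathrm{GAP}_{k\to d,D}$: given a $k$-complex $C$, distinguish $\operatorname{gdim}(C)\le d$ from $\operatorname{gdim}(C)>D$. Here $d\le D$, and the problem is trivial unless $k\le d\le D\le 2k$.

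**Our Results.** We prove $\exists\mathbb R$-hardness in this whole range, apart from a lower-order term in the size of the gap.

**Theorem 1.** *There is an absolute constant $c$ such that $\mathrm{GAP}_{k\to d,D}$ is $\exists\mathbb R$-hard whenever*
$$\max\{3,k\}\le d\le D\le 2k\qquad\text{and}\qquad D\le 2d-c\sqrt{d\log d}.$$
*This holds even if the input includes a PL embedding in $\mathbb R^d$.*

For large $d$, the hardness result of [1] is the case $D=d\le k+1$. Since $\mathrm{GEM}_{k\to d}$ lies in $\exists\mathbb R$ [1], the case $D=d\le 2k$ gives their conjecture for large $d$.

For NP-hardness, we remove the lower-order term.

**Theorem 2.** *For every $k\ge22$, the problem $\mathrm{GAP}_{k\to k,2k}$ is NP-hard. Hence so is $\mathrm{GAP}_{k\to d,D}$ for all $k\le d\le D\le2k$.*

Answering $2k+1$ without reading the input approximates $\operatorname{gdim}$ within the factor $2+1/k$. This is optimal.

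**Corollary 3.** *For $k\ge22$, approximating $\operatorname{gdim}$ on $k$-complexes within any factor below $2+1/k$ is NP-hard. For every $\varepsilon>0$ and all large $k$, approximating it within $2-\varepsilon$ is $\exists\mathbb R$-hard.*

**Outline and techniques.** We first treat a relaxed problem, in which only listed pairs of simplices have to be disjoint. We turn such a list into a complex by distributing its pairs over many tiny copies of the vertex set. The analysis counts sign patterns of polynomials, an idea that Newman [17] used for random complexes.

For Theorem 1, we store a hard problem about vectors in $\mathbb R^4$ in all small sets of coordinates of $\mathbb R^m$ simultaneously. The main step shows that from any drawing in slightly fewer than $2m$ dimensions, one can read off an exact four-dimensional configuration on one of these sets. It applies the Borsuk–Ulam theorem in the manner of Bárány's proof of Kneser's conjecture [3]. Related topological bounds on ranks appear in [9, 10]. A violated constraint then yields a linear dependency among the vertices. The constraint method of Blagojević, Frick and Ziegler [5] turns it into a crossing of two $k$-simplices.

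For Theorem 2, we reduce from Label Cover by decoding long codes into short lists, as in [7]. We also use Marton's coupling argument [11] and a same-type statement in the spirit of [4, 19].

### 1.1 Existential Theory of the Reals

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over $\mathbb R$. It contains NP. We use one complete problem, *simple order type realizability* [16, 20]; see also [14]. It asks for labelled points in the plane such that each triple has a prescribed orientation, clockwise or counterclockwise.

Hardness of approximation for $\exists\mathbb R$ was recently established by Stade [22] and by Dorfer et al. [8], for the fraction of constraints that can be satisfied. We do not use these results. All our reductions are deterministic, and $k,d,D$ are constants.

### 1.2 Definitions

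**Geometric embeddings.** A map $\varphi$ from the vertices of a complex to $\mathbb R^d$ is a *geometric embedding* if it maps each facet to affinely independent points, and
$$\operatorname{conv}\varphi(\alpha)\cap\operatorname{conv}\varphi(\beta)=\operatorname{conv}\varphi(\alpha\cap\beta)$$
for all facets $\alpha,\beta$. Small perturbations preserve this property. From now on, "embeds" refers to geometric embeddings.

Points in $\mathbb R^d$ are in *general position* if any $d+1$ or fewer of them are affinely independent. They are *generic* if their coordinates are algebraically independent.

**Crossings.** Two disjoint sets of $k+1$ points in $\mathbb R^{2k}$ *cross* if their convex hulls meet. In general position, this depends only on the orientations of the $(2k+1)$-subsets of their union, by Cramer's rule.

**Lists.** A *$k$-list* consists of a finite set $Y$, partitioned into *blocks* $Y_1,\dots,Y_s$, and a collection of pairs $(\sigma,\tau)$ of disjoint $(k+1)$-subsets of $Y$. We call $\sigma$ and $\tau$ the *sides* of the pair. The *width* is the largest number of elements that a side has in one block.

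- The list is *separable in $\mathbb R^m$* if there is a map $g\colon Y\to\mathbb R^m$ with the following property. For each pair $(\sigma,\tau)$, some linear form $\ell$ satisfies $\ell(g(y))>\ell(g(y'))$ whenever $y\in\sigma$ and $y'\in\tau$ lie in the same block.
- The list is *unavoidable* if for every map $Y\to\mathbb R^{2k}$ in general position, some pair crosses.

**Classical tools.** We use the following three theorems. See [13] for the first two.

- *Borsuk–Ulam.* A continuous odd map $S^a\to\mathbb R^b$ with $b\le a$ has a zero.
- *Van Kampen–Flores.* Any $k+1$ disjoint triples of points in $\mathbb R^{2k}$ have two disjoint transversals that cross.
- *Warren* [23]. For fixed $v$, any $N$ polynomials of bounded degree in $v$ variables attain $O(N^v)$ patterns of nonzero signs.

### 1.3 Pitfalls

In codimension at most one, spheres in the complex separate space and can trap other faces. The proof in [1] is built on this, but it is unavailable in the high codimensions that we have to exclude. Moreover, an embedding in $\mathbb R^d$ remains an embedding after we append arbitrary further coordinates and apply an affine bijection. So no projection fixed in advance recovers a solution from an embedding in $\mathbb R^D$.

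One also cannot simply take the sides of a list as the facets of a complex. Sides of different pairs would then have to avoid each other too, and separability says nothing about them.

## 2 The Proof

The argument has three parts.

a) Turning lists into complexes (Section 2.1).

b) Constructing $\exists\mathbb R$-hard lists, which gives Theorem 1 (Sections 2.2–2.4).

c) Constructing NP-hard lists, which gives Theorem 2 (Section 2.5).

### 2.1 From lists to complexes

**Lemma 4.** *Fix positive integers $k\le d$, $s\ge2$, $m$ and $\omega$ with*
$$m+2s\le d+1\qquad\text{and}\qquad 2\omega+2s-2\le d+1.$$
*Consider a $k$-list with $s$ blocks and width at most $\omega$. If $d<k+s$, assume also that every side has at least two elements in every block. In polynomial time, one can construct a pure $k$-complex $C$ with the following properties.*

1. *If the list is separable in $\mathbb R^m$, then $C$ embeds in $\mathbb R^d$.*
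2. *If the list is unavoidable, then $C$ does not embed in $\mathbb R^{2k}$.*
3. *If $s=2$ and $d\ge k+2$, then a PL embedding of $C$ in $\mathbb R^d$ can be computed in polynomial time.*

*Proof.* For an empty list, take a single $k$-simplex. Otherwise, put $u=2k(2k+2)+1$ and $j=2u+2$. For a prime $N$ and $N'\le N$, let $\mathcal H(N,N')$ be the family of maps $\mathbb Z_N\to\mathbb Z_{N'}$ that evaluate a polynomial of degree less than $2j$ over $\mathbb Z_N$ and reduce its value in $\{0,\dots,N-1\}$ modulo $N'$.

**Claim 1.** *Let $A$ be large in terms of $k$, and let $N\ge AN'^8$. Given at most $N^u$ subsets of $\mathbb Z_N$, each of size at least $N/N'$, some $h\in\mathcal H(N,N')$ maps each of them onto $\mathbb Z_{N'}$.*

*Proof.* Choose the polynomial at random, so that the values of $h$ are $2j$-wise independent. Let $X$ count the elements of one given set that receive one given value. Its mean is $\mu\ge N/(2N'^2)$.

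Expand $\mathbb E(X-\mu)^{2j}$ in the centered indicator variables. Only terms in which no indicator occurs exactly once survive, and there are at most $j^{2j}N^j$ of those. Hence
$$\Pr[X=0]\le \frac{j^{2j}N^j}{\mu^{2j}}\le\Big(\frac{4j^2N'^4}{N}\Big)^j\le(4j^2)^jN^{-u-1}.$$
A union bound over the at most $N^{u+1/8}$ choices of a set and a value proves the claim. ∎

**Construction of the complex.** Number the pairs of the list by $\mathbb Z_{N_0}$. For $i=1,\dots,s-1$, choose a prime $N_i$ between $AN_{i-1}^8$ and $2AN_{i-1}^8$. Let $h_i$ range over $\mathcal H(N_i,N_{i-1})$. We create the following disjoint copies of the blocks:

- for $i<s$, one copy of $Y_i$ for each tuple $(h_1,\dots,h_{i-1};x)$ with $x\in\mathbb Z_{N_i}$;
- one copy of $Y_s$ for each tuple $(h_1,\dots,h_{s-1})$.

A *selection* is a tuple $(h_1,\dots,h_{s-1};x_{s-1})$ with $x_{s-1}\in\mathbb Z_{N_{s-1}}$. It determines $x_{s-2},\dots,x_0$ by $x_{i-1}=h_i(x_i)$. It picks the pair $x_0$, the copy $(h_1,\dots,h_{i-1};x_i)$ of $Y_i$ for each $i<s$, and the copy $(h_1,\dots,h_{s-1})$ of $Y_s$.

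For each selection, the two sides of its pair, taken in its copies, are facets of $C$. The construction has polynomial size.

Suppose two selections share their copies of $Y_i$ and $Y_{i'}$, where $i<i'$. Then they agree in $h_1,\dots,h_i$ and $x_i$, and so in $x_0$. Thus *selections with different pairs share at most one copy*.

**Correctness I: Separability implies embeddability.** Let $g\colon Y\to\mathbb R^m\subset\mathbb R^d$ witness separability. Give each copy $Q$ a generic *center* $z_Q\in\mathbb R^d$. Then choose $\tilde g\colon Y\to\mathbb R^d$ very close to $g$ and jointly generic with the centers. Place the element $y$ of the copy $Q$ at
$$z_Q+\varepsilon\tilde g(y),$$
where $\varepsilon>0$ is small. For any two facets $\alpha,\beta$, we find an affine function that is positive on $\alpha\setminus\beta$, zero on $\alpha\cap\beta$ and negative on $\beta\setminus\alpha$.

*Case 1: $\alpha$ and $\beta$ come from opposite sides of the same pair.* Say $\alpha$ comes from $\sigma$. Let $\ell$ be the linear form of the pair. For each block $Y_i$, choose a number $\theta_i$ that lies strictly below the values of $\ell\circ g$ on $\sigma\cap Y_i$ and strictly above those on $\tau\cap Y_i$.

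At most $2s\le d-m+1$ centers are involved, so they are affinely independent modulo $\mathbb R^m$. Hence there is an affine function $A_0$ that vanishes at these centers and whose linear part $L$ extends $\ell$. There is also an affine function $A_1$ with value $-\theta_i$ at the involved centers of copies of $Y_i$. At a vertex $y$ from block $i$, the function $A_0+\varepsilon A_1$ has the value
$$\varepsilon\big(L(\tilde g(y))-\theta_i\big)+O(\varepsilon^2).$$
Since $L$ does not depend on $\tilde g$, this has the required sign.

*Case 2: all other choices of $\alpha$ and $\beta$.* Call a copy *shared* if both facets meet it. Mark the vertices of $\alpha\cup\beta$ in shared copies, and the centers of the other copies that $\alpha\cup\beta$ meets.

At most $d+1$ points are marked. Indeed, if the facets come from different pairs, there are at most $2\omega+2(s-1)$. If they come from the same side $\sigma$ of one pair, block $i$ contributes either $|\sigma\cap Y_i|$ vertices or two centers. The total is then at most $k+1+s$, and at most $k+1$ if $|\sigma\cap Y_i|\ge2$ for all $i$.

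Prescribe the values $\varepsilon$, $0$ and $-\varepsilon$ at the marked vertices of $\alpha\setminus\beta$, $\alpha\cap\beta$ and $\beta\setminus\alpha$, respectively. Prescribe $1$ at the marked centers for $\alpha$ and $-1$ at those for $\beta$. In each shared copy $Q$, subtract the equation of one marked vertex $y_Q$ from the others and divide them by $\varepsilon$.

The right-hand sides stay bounded as $\varepsilon\to0$. The rows converge to vectors $(1,z_Q)$ and $(0,\tilde g(y)-\tilde g(y_Q))$, which are linearly independent by genericity. So there is a solution that stays bounded as $\varepsilon\to0$. On each unshared copy it has the sign of the center, as required.

For $\alpha=\beta$, the same linear independence shows that the vertices of $\alpha$ are affinely independent. This proves property 1.

**Correctness II: Unavoidability prevents embeddability.** Suppose that the list is unavoidable and that $C$ embeds in $\mathbb R^{2k}$. Place the unused elements of all copies arbitrarily, and perturb everything into general position. We choose $h_1,\dots,h_{s-1}$ successively so that the following holds for $i=0,\dots,s-1$.

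> $(*_i)$ For every choice of one copy of each of $Y_{i+1},\dots,Y_s$, there is an $x_i\in\mathbb Z_{N_i}$ for which the pair $x_0$ crosses. Here $x_0$ and the copies of $Y_1,\dots,Y_i$ are determined by $h_1,\dots,h_i$ and $x_i$ as in a selection.

Statement $(*_0)$ follows from unavoidability. Assume $(*_{i-1})$. For $x_{i-1}\in\mathbb Z_{N_{i-1}}$ and a choice $\mathcal Q$ of copies of $Y_{i+1},\dots,Y_s$, define $S(x_{i-1},\mathcal Q)\subseteq\mathbb Z_{N_i}$ as follows. It contains $x$ if $x_{i-1}$ witnesses $(*_{i-1})$ for $\mathcal Q$ together with the copy $(h_1,\dots,h_{i-1};x)$ of $Y_i$.

For fixed $x_{i-1}$, the pair and the earlier copies are fixed. The set is then determined by the signs of $(2k+2)N_i$ determinants. These are polynomials in the at most $u-1$ coordinates of the pair's vertices in $\mathcal Q$. By Warren's theorem, there are $O(N_{i-1}N_i^{u-1})$ distinct sets in total, which is at most $N_i^u$ for large $A$. Let $h_i$ be given by Claim 1 for those of size at least $N_i/N_{i-1}$.

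For every $\mathcal Q$, the sets $S(x_{i-1},\mathcal Q)$ cover $\mathbb Z_{N_i}$, so one of them is that large. It contains an $x_i$ with $h_i(x_i)=x_{i-1}$. This proves $(*_i)$.

Now apply $(*_{s-1})$ to the copy $(h_1,\dots,h_{s-1})$ of $Y_s$. We obtain a selection whose two disjoint facets cross, a contradiction. This proves property 2.

**The PL embedding.** Let $s=2$ and $d\ge k+2$. A selection is now determined by its two copies, so the common vertices of two distinct facets lie in one copy. Place the vertices as above, with an arbitrary generic $\tilde g$.

For each facet $\alpha$ with nonempty parts $\alpha_1,\alpha_2$ in the two blocks, choose a generic vector $u_\alpha$. Bend $\alpha$ by
$$(1-t)x+ty\ \longmapsto\ (1-t)x+ty+\min\{t,1-t\}\,u_\alpha\qquad(x\in\operatorname{conv}\alpha_1,\ y\in\operatorname{conv}\alpha_2).$$
Leave the other facets unchanged. The map is injective on $\alpha$, because $u_\alpha$ is not parallel to $\alpha$.

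The halves $t\le\frac12$ and $t\ge\frac12$ are mapped affinely into the simplices spanned by $\alpha_1\cup(\alpha_2+u_\alpha)$ and $(\alpha_1+u_\alpha)\cup\alpha_2$. Each of these consists of at most $\omega$ vertices of one copy and a cluster at a private generic center. Case 2 did not use separability, and it applies here with at most $2\omega+2$ marked points. Thus simplices obtained from different facets meet only in their common face, and we have a PL embedding.

Genericity was used only to make polynomially many determinants of constant size nonzero. We can therefore fix the coordinates one by one as polynomially bounded integers and take $\varepsilon$ inverse polynomial. ∎

### 2.2 Hardness in four dimensions

We need a hard problem in which all unknown vectors but one have only two nonzero coordinates. Let $e_1,\dots,e_4$ be the standard basis of $\mathbb R^4$.

A *sign system* consists of a finite set $P$ of *points* and a set of *tests*. Each point has a *support* in $[4]$. One point $p_0$ has support $[4]$, and all others have supports of size two. A test $t$ assigns a sign in $\{+,0,-\}$ to each $e_i$, and a sign in $\{+,-\}$ to some of the points.

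A *placement* maps each point to a vector in $\mathbb R^4$ that vanishes outside its support. It *passes* $t$ if some linear form has all the signs that $t$ prescribes. A *solution* is a placement that passes every test.

For each point $p$ and each $i$ in its support, we always include the test that assigns $+$ to $p$ and $e_i$, and $0$ to the other basis vectors. In a solution, every point is therefore positive on its support.

**Lemma 5.** *It is $\exists\mathbb R$-hard to decide whether a sign system has a solution.*

*Proof.* We reduce from simple order type realizability. After a translation, all coordinates are positive. Each orientation condition has the form $a_1+a_2+a_3>b_1+b_2+b_3$, where each term is a product of two variables. It holds if and only if there are $z,\alpha_i,\beta_i>0$ with
$$\alpha_iz<a_i,\qquad b_i<\beta_iz,\qquad \alpha_1+\alpha_2+\alpha_3>1,\qquad\beta_1+\beta_2+\beta_3<1.$$
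So it suffices to express constraints
$$r_1r_2r_3r_4<1,\qquad r_1+r_2+r_3<1,\qquad r_1+r_2+r_3>1,\tag{1}$$
where each $r_i$ is a positive variable or the reciprocal of one.

We represent a variable by a point $x$ with support $\{i,j\}$, and call $x_i/x_j$ a *ratio of type $ij$*. Its reciprocal has type $ji$. Suppose that a linear form $\ell$ has opposite signs on $e_i$ and $e_j$, and write $\mu_i=|\ell(e_i)|$. The sign of $\ell(x)$ then tells whether $x_i/x_j$ is smaller or larger than $\mu_j/\mu_i$. With $\{i,j,k,l\}=[4]$, this gives two kinds of tests.

- Give $e_i,e_j,e_k,e_l$ alternating signs. For ratios of types $ij,jk,kl,li$, require each to be smaller than the corresponding quotient of the $\mu$'s. This test is passed exactly when their product is less than $1$.
- Make $e_i$ positive and the other basis vectors negative. The sign of $\ell(p_0)$ then compares $\mu_i$ with $\mu_j+\mu_k+\mu_l$, once the axes are scaled so that $p_0=(1,1,1,1)$. For ratios of types $ij,ik,il$, we can thus test that their sum is less than $1$, or that it is greater than $1$.

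It remains to remove the restrictions on types. A sum with two fresh variables expresses $r<1$, and passing to the reciprocal expresses $r>1$. We can hence drop factors from a product constraint by replacing them with fresh variables greater than $1$. This expresses $r<r'$ whenever the two types differ in exactly one position.

Any two types are connected by such steps, so a chain of fresh variables expresses $r<r'$ for arbitrary types. Finally, replace each $r_i$ in (1) by a fresh ratio of the desired type. Require it to be larger than $r_i$ in the first two kinds of constraints, and smaller in the third. ∎

### 2.3 Dimension Reduction

Fix a sign system and an integer $m\ge100$. Introduce an indeterminate $\xi_p$ for each point $p\ne p_0$. A *monomial* is a product of at most $m$ factors $\xi_p^{\pm1}$.

Let $M$ be the set of nonzero formal vectors of length $m$ whose entries are $0$ or $\pm$ a monomial. Let $B=\{b_1,\dots,b_m\}$ consist of $m$ further elements, and put $Y=M\sqcup B$. For fixed $m$, this set has polynomial size.

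The *shape* of $p_0$ is $(1,1,1,1)$, and the shape of any other point $p$ is $(1,\xi_p)$. A vector $v\in M$ *has a given shape on* $R\subset[m]$ if $v|_R$, read in increasing order, is a monomial multiple of that shape.

Let $n\ge m$, and let $f\colon Y\to\mathbb R^n$ be any map for which $f(B)$ is linearly independent. For $v\in M$ and $Z\subseteq[m]$, put
$$F(v)=f(v)-f(-v),\qquad E_Z=\operatorname{span}\{f(b_i):i\notin Z\}.$$
A set $R\subseteq[m]\setminus Z$ of size two or four is *$Z$-good* if, for every shape of length $|R|$,
$$\operatorname{conv}\{F(v): v\text{ has this shape on }R\text{ and }v|_Z=0\}\cap E_Z\neq\emptyset.$$
Otherwise it is *$Z$-bad*. A bad set stays bad when $Z$ grows.

**Lemma 6.** *There is an absolute constant $c_0>0$ with the following property. If $n\le2m-c_0\sqrt{m\log m}$, then there is a $12$-set $T\subset[m]$ in which every subset $R$ of size two or four is $(T\setminus R)$-good.*

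*Proof.* Suppose that no such $T$ exists, and put $q=\lceil\sqrt{m\ln m}\rceil\ge20$. We first find a single set $Z$ that makes many sets bad.

**Claim 2.** *There is a set $Z\subseteq[m]$ of size $O(q)$ such that every $q$-subset of $[m]\setminus Z$ contains a $Z$-bad set.*

*Proof.* Let $Z_0$ contain each element of $[m]$ independently with probability $20/q$. Call $R$ *heavy* if it is $(Z_0\setminus R)$-bad with probability at least $1/1122$.

We show that every $q$-set $I$ contains a heavy set. A $12$-set has $561$ subsets of size two or four, and by assumption one of them is bad. By averaging, some $R\subset I$ is $(T\setminus R)$-bad for at least a $1/561$ fraction of the $12$-sets $T$ with $R\subset T\subset I$.

The size of $Z_0\cap(I\setminus R)$ is binomial with mean at least $16$. By Chebyshev's inequality, it is at least $10$ with probability at least $1/2$. Conditioned on this event, a random $(12-|R|)$-subset of $Z_0\cap(I\setminus R)$ is uniform among the subsets of $I\setminus R$ of that size. Hence $R$ is heavy.

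Let $Z$ be the union of $L=\lceil5610\ln m\rceil$ independent samples of $Z_0$. A given heavy set $R$ fails to be $(Z\setminus R)$-bad with probability at most $m^{-5}$, and there are at most $m^4$ heavy sets. By Markov's inequality, $|Z|\le40Lm/q=O(q)$ with probability at least $1/2$. So a suitable $Z$ exists. ∎

Put $U=[m]\setminus Z$. Below, "bad" means $Z$-bad. For each bad $R\subset U$, the separation theorem gives a shape and a linear form $\lambda_R$ on $\mathbb R^n$ such that
$$\lambda_R|_{E_Z}=0,\qquad\lambda_R(F(v))>0\ \text{ whenever $v$ has this shape on $R$ and $v|_Z=0$.}$$
We call it the shape of $R$. All these forms lie in a space of dimension $n-|U|$.

Order the bad sets linearly, with all pairs before all quadruples. For $A\subseteq U$, let $R(A)$ be the first bad set contained in $A$, and put $\lambda(A)=\lambda_{R(A)}$. If $A$ contains no bad set, put $\lambda(A)=0$. For $x\in\mathbb R^U$, define
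$$\Phi(x)=\int_0^\infty\Big(\lambda(\{i:x_i>r\})-\lambda(\{i:x_i<-r\})\Big)\,dr.$$
The map $\Phi$ is continuous and odd.

**Claim 3.** *If $x$ has at least $2q-1$ nonzero entries, then $\Phi(x)\ne0$.*

*Proof.* As $r$ decreases, the set $\{i:x_i>r\}$ grows. Let $R_1,R_2,\dots$ be the successive distinct values of its first bad set. Each $R_j$ precedes $R_{j-1}$ in our order, which has two consequences. First, the quadruples form an initial segment of this sequence. Second, $R_j\not\subseteq R_1\cup\dots\cup R_{j-1}$, since otherwise $R_j$ would have been available when $R_{j-1}$ was chosen.

We assign monomials to the positions in $\bigcup_jR_j$ so that every $R_j$ receives its shape. Assign $1$ to all positions in the quadruples. Then process the pairs in turn. At most one position of the current pair already has a value, so we can complete the pair to a multiple of its shape. No entry needs more than $m$ factors.

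Do the same for the sets $\{i:x_i<-r\}$, which involve different positions, and negate the resulting entries. Fill all remaining positions with $0$, and call the result $v$.

Since $F(-v)=-F(v)$, each nonzero term $\lambda(\{i:x_i>r\})$ or $-\lambda(\{i:x_i<-r\})$ is positive at $F(v)$. For small $r$, one of the two sets has at least $q$ elements, so its term is nonzero by Claim 2. Thus $\Phi(x)$ is positive at $F(v)$. ∎

The kernel of a Vandermonde matrix with $2q-2$ rows is a subspace of $\mathbb R^U$ of dimension at least $|U|-2q+2$. Each of its nonzero vectors has at least $2q-1$ nonzero entries. By the Borsuk–Ulam theorem on its unit sphere, $n-|U|\ge|U|-2q+2$. Therefore
$$n\ge2m-2|Z|-2q+2=2m-O(\sqrt{m\log m}),$$
which is a contradiction for large $c_0$. ∎

### 2.4 Hardness for the Existential Theory of the Reals

**Lemma 7.** *Let $m\ge100$ and $m\le2k+1\le2m-c_0\sqrt{m\log m}$. From a sign system, one can compute in polynomial time a $k$-list with two blocks and width at most $m/2+7$. The list is separable in $\mathbb R^m$ if the system has a solution, and unavoidable otherwise.*

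*Proof.*

**Construction of the list.** The blocks are $M$ and $B$. Split each $12$-set $T\subset[m]$ into three consecutive quadruples $T_1,T_2,T_3$, and identify each of them with $[4]$. A vector $v\in M$ *represents $p$ in $T_j$* if it has the shape of $p$ on the support of $p$ in $T_j$ and vanishes on the rest of $T$.

Given $T$, tests $t_1,t_2,t_3$ and signs $\theta_1,\theta_2,\theta_3\in\{+,-\}$, define a partial sign function $\eta$ on $Y$ as follows.

- If $v$ represents $p$ in $T_j$ and $t_j(p)$ is defined, then $\eta(\pm v)=\pm\theta_jt_j(p)$.
- If $i$ is the $a$-th element of $T_j$, then $\eta(b_i)=\theta_jt_j(e_a)$.
- If $i\notin T$, then $\eta(b_i)=0$.

This is well defined, because $v|_T$ determines $j$, $p$ and the sign.

A pair $(\sigma,\tau)$ of disjoint sets is *certified* if some such $\eta$ is defined on $\sigma\cup\tau$, nonnegative on $\sigma$ and nonpositive on $\tau$. The list consists of all certified pairs of $(k+1)$-sets whose sides have at most $m/2+7$ elements in each block. As $m$ and $k$ are fixed, it can be enumerated in polynomial time.

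**Correctness I: A solution gives separability.** Scale the axes and the points of a solution so that each point equals its shape on its support, for positive values of the $\xi_p$. Let $g$ evaluate the vectors of $M$ at these values and send $b_i$ to the $i$-th unit vector of $\mathbb R^m$.

Given $\eta$, let $\ell_j$ be a linear form witnessing $t_j$. The form $x\mapsto\sum_j\theta_j\ell_j(x|_{T_j})$ has sign $\eta(y)$ at $g(y)$ wherever $\eta$ is defined. The sign $0$ occurs only at elements of $B$. A small change of the corresponding coefficients therefore makes the form positive on $\sigma$ and negative on $\tau$.

**Correctness II: No solution gives unavoidability.** Let $\varphi\colon Y\to\mathbb R^{2k}$ be in general position. Put $n=2k+1$ and $f=(1,\varphi)$, so that any $n$ of the vectors $f(y)$ are linearly independent. A *dependency* is a vector $w\in\mathbb R^Y$ with $\sum_yw(y)f(y)=0$. Take $T$ from Lemma 6, and put $B'=\{b_i:i\notin T\}$.

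**Claim 4.** *There are tests $t_1,t_2,t_3$ and nonzero dependencies $w_1,w_2,w_3$ with the following properties, where $\eta$ is defined using $\theta=(+,+,+)$. Each $w_j$ is supported on the domain of $\eta$ and satisfies $w_j(y)\eta(y)\ge0$ there. The sets $X_j=\operatorname{supp}(w_j)\setminus B'$ are nonempty and pairwise disjoint.*

*Proof.* Fix $j$. For each point $p$, Lemma 6 gives an identity
$$\sum_v\alpha_v\big(f(v)-f(-v)\big)-\sum_{i=1}^m\beta_if(b_i)=0.\tag{2}$$
The first sum is a convex combination over the vectors that represent $p$ in $T_j$. Among the positions in $T$, the vector $\beta$ vanishes outside the support of $p$ in $T_j$. Hence $x(p)=\beta|_{T_j}$ defines a placement.

As there is no solution, this placement fails some test $t_j$. By Motzkin's transposition theorem, there is a nontrivial relation
$$\sum_p\gamma_px(p)+\sum_{a=1}^4\gamma'_ae_a=0\qquad\text{with}\qquad\gamma_pt_j(p)\ge0,\quad\gamma'_at_j(e_a)\ge0,$$
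where $p$ ranges over the points that occur in $t_j$. Some $\gamma_p$ is nonzero.

Let $w_j$ be the sum of the dependencies (2) with weights $\gamma_p$. Its entries on $M$ have the required signs and are not all zero. If $i$ is the $a$-th element of $T_j$, then $w_j(b_i)=\gamma'_a$. If $i\in T\setminus T_j$, then $w_j(b_i)=0$. Finally, each $v\in M$ in its support is nonzero on $T_j$ and zero on $T\setminus T_j$. So the sets $X_j$ are disjoint. ∎

These dependencies may be large and unbalanced. We use the freedom to combine them with arbitrary signs. Put $X=X_1\cup X_2\cup X_3$ and $\nu=n-|B'|=n-m+12$. Let $\Gamma$ be the set of dependencies $w$ such that

- $w$ is supported on $X\cup B'$ and $\sum_{y\in X}|w(y)|=1$;
- for each $j$, the products $w(y)w_j(y)$ with $y\in X_j$ are all nonnegative or all nonpositive.

For every $w\in\Gamma$, the positive and negative supports form a certified pair.

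Since $f(B')$ is independent, $w|_X$ determines $w$. The sign vectors on $X$ therefore divide $\Gamma$ into a polytopal complex, on which negation acts freely. By general position, a cell with $i$ nonzero entries on $X$ has dimension $i-\nu-1$.

For a real vector $w$, let $\delta_a(w)$ be the $(a+1)$-st largest entry of its positive part minus that of its negative part. Missing entries count as zero. The function $\delta_a$ is continuous and odd. If $w$ has at most $2a+1$ nonzero entries, then $\delta_a(w)=0$ exactly when $w$ has at most $a$ entries of each sign.

**Claim 5.** *Let $a=\lfloor(\nu+3)/2\rfloor$. Some $w\in\Gamma$ has exactly $k+1$ entries of each sign, and at most $a$ entries of each sign on $X$.*

*Proof.* Normalizing the linear combinations of $w_1,w_2,w_3$ gives an odd map $S^2\to\Gamma$. By equivariant cellular approximation, there is also an odd map from $S^2$ to the $2$-skeleton $\Gamma^{(2)}$. On $\Gamma^{(2)}$, at most $\nu+3\le2a+1$ entries on $X$ are nonzero. So the zero set $\Gamma'$ of $\delta_a(w|_X)$ in $\Gamma^{(2)}$ is the subcomplex with at most $a$ entries of each sign on $X$.

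Suppose that no component of $\Gamma'$ is invariant under negation. Then there is a continuous odd function $\Gamma'\to\{\pm1\}$. Extend it to $\Gamma^{(2)}$ and take the odd part $\psi$ of the extension. The map $w\mapsto(\delta_a(w|_X),\psi(w))$ is odd and has no zero, contradicting the Borsuk–Ulam theorem.

Hence the $1$-skeleton of $\Gamma'$ contains a path from a vertex to its negative. Along this path, the full support has size at most $\nu+2+|B'|=2k+3$. The function $\delta_{k+1}$ vanishes at some point $w$ of the path, so $w$ has at most $k+1$ entries of each sign. By general position, it has at least $2k+2$ nonzero entries. ∎

Let $\sigma$ and $\tau$ be the positive and negative supports of this $w$. They cross, since $f=(1,\varphi)$. It remains to check the width.

From $n<2m$ we get $|\sigma\cap M|\le a\le m/2+7$. Moreover, $w$ has at least $\nu+1$ nonzero entries on $X$, so $|\sigma\cap X|\ge\nu+1-a\ge(\nu-1)/2$. Therefore
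$$|\sigma\cap B|\le12+|\sigma\cap B'|\le12+\frac{n+1}2-\frac{\nu-1}2=\frac m2+7.$$
The same bounds hold for $\tau$, so $(\sigma,\tau)$ is on the list. ∎

*Proof of Theorem 1.* Let $c=c_0+32$, $m=d-15$ and $k'=\lceil D/2\rceil\le k$. The hypotheses give $d\ge c^2$ and
$$m\le2k'+1\le D+2\le2m-c_0\sqrt{m\log m}.$$
In particular, $m\geq100$ and $k'+2\le d$.

Apply Lemma 7 with $k'$ to the sign system from Lemma 5. Then apply Lemma 4 with $s=2$ and $\omega=\lfloor m/2\rfloor+7$, noting that $2\omega+2\le d+1$. We obtain a $k'$-complex together with a PL embedding in $\mathbb R^d$. If the system has a solution, the complex embeds in $\mathbb R^d$. Otherwise it does not embed in $\mathbb R^{2k'}$, and hence not in $\mathbb R^D$. Adding a disjoint $k$-simplex makes it a $k$-complex. ∎

### 2.5 Hardness for the full gap

An instance of *Label Cover* is a bipartite graph on $U\sqcup V$ with a map $\pi_{uv}\colon\Lambda\to\Lambda'$ for each edge $uv$. A labelling satisfies $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$.

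For every $\epsilon>0$, there are finite sets $\Lambda,\Lambda'$ for which it is NP-hard to distinguish satisfiable instances from those in which no labelling satisfies more than an $\epsilon$ fraction of the edges [2, 18]. By duplicating labels, we may assume that $\Lambda$ is as large as we like.

Consider two groups of words in $[3]^\Lambda$. A label $\lambda$ *splits* them if all $\lambda$-coordinates in one group are strictly smaller than all those in the other.

**Lemma 8.** *For all $n$ and $\delta>0$, there is a number $J_0$, independent of $\Lambda$, with the following property. Let $A_1,\dots,A_n\subseteq[3]^\Lambda$ have density at least $\delta$, and divide $[n]$ into two nonempty groups. Then there are words $x_j\in A_j$ whose two groups are split by all but at most $J_0$ labels.*

*Proof.* We first show that any $n$ distributions on $[3]$ that are close enough to uniform have a coupling supported on split tuples. The uniform distributions have such a coupling: take the average of the six split tuples that are constant on each group.

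Suppose they are not an interior point of the convex set of attainable marginals. Then there are functions $\gamma_j\colon[3]\to\mathbb R$ of mean zero, not all zero, with $\sum_j\gamma_j(a_j)\ge0$ for every split tuple $a$. Equality must hold at the six tuples.

In such a tuple, if the group not containing $j$ has the value $3$, we may switch $a_j$ between $1$ and $2$ in either direction. Hence $\gamma_j(1)=\gamma_j(2)$. Likewise $\gamma_j(2)=\gamma_j(3)$. So every $\gamma_j$ vanishes, a contradiction. Thus there is $\kappa=\kappa(n)>0$ such that a split coupling exists whenever all entropies are at least $\log3-\kappa$.

Now generate uniformly random words $x_j\in A_j$ one coordinate at a time. At each coordinate, consider for each $j$ the distribution of the next letter of $x_j$ given its previous letters. Use a split coupling if all $n$ entropies are at least $\log3-\kappa$, and any coupling otherwise.

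By the chain rule, the expected entropy deficits of one word sum to at most $\log(1/\delta)$. So the expected number of labels that do not split is at most $n\log(1/\delta)/\kappa$. ∎

*Proof of Theorem 2.* Let $\omega=\lceil(k+1)/4\rceil$. For $k\ge22$, we have $2\omega+11\le k+1$. Write $k+1=k_1+\dots+k_4$ with $k_i\in\{\omega-1,\omega\}$. We reduce from Label Cover, with $\epsilon$ depending only on $k$ and fixed below.

**Construction of the list.** The blocks $Y_1,\dots,Y_4$ are disjoint copies of $U\times[3]^\Lambda$. Write $Y_{i,u}$ for the copy of $\{u\}\times[3]^\Lambda$ in $Y_i$. We list a pair $(\sigma,\tau)$ if some $v\in V$ has neighbors $u_1,\dots,u_4$, not necessarily distinct, such that

- $\sigma\cap Y_i$ and $\tau\cap Y_i$ are disjoint $k_i$-subsets of $Y_{i,u_i}$;
- the four sets $\pi_{u_iv}(E_i)$ are pairwise disjoint, where $E_i$ is the set of labels that do not split $\sigma\cap Y_i$ and $\tau\cap Y_i$.

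Lemma 4 applies with $d=k$, $s=4$ and $m=2\omega+3$. So it suffices to prove the following two implications.

**Correctness I: A satisfying labelling gives separability.** Let $\lambda(u)$ be the label of $u$. Choose $\gamma\colon Y\to\mathbb R^{2\omega-1}$ in general position. For $y=(u,x)\in Y_i$, put
$$g(y)=\big(x_{\lambda(u)}e_i,\ \gamma(y)\big)\in\mathbb R^4\times\mathbb R^{2\omega-1}.$$
For a listed pair, the four labels $\lambda(u_i)$ have the same image at $v$. Hence $\lambda(u_i)\in E_i$ for at most one $i$.

In this exceptional block, the pair has at most $2\omega$ elements, so a linear form on $\mathbb R^{2\omega-1}$ separates its sides. We give the corresponding $e_i$ the coefficient $0$. In every other block, a large coefficient of the appropriate sign on $e_i$ separates the sides.

**Correctness II: Small value gives unavoidability.** Fix a map $Y\to\mathbb R^{2k}$ in general position. We use Matoušek's partition theorem [12]. For $2\le t<N$, it partitions any $N$ points in $\mathbb R^{2k}$ into classes with sizes in $[t,2t)$. Each class lies in a relatively open simplex, and every hyperplane crosses $O((N/t)^{1-1/(2k)})$ of these simplices. Here, crossing a simplex means meeting it without containing it.

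Apply this to each $Y_{i,u}$, with $N=3^{|\Lambda|}$ and $t=\lceil N/r\rceil$ for a large constant $r$. For large $\Lambda$, we get between $r/4$ and $r$ classes, each of density at least $1/r$, and the simplices are full-dimensional. By shrinking them slightly, we may assume that all their vertices are in general position.

**Claim 6.** *If $r$ is large in terms of $k$, then for all $u_1,\dots,u_4\in U$ there are two disjoint groups of $k_i$ classes in each $Y_{i,u_i}$ with the following property. For any choice of representatives, those of the first groups cross those of the second groups.*

*Proof.* Choose $3k_i$ classes of $Y_{i,u_i}$ independently at random, for each $i$. Two of them coincide with probability $O(1/r)$.

Suppose that the orientation of $2k+1$ distinct chosen classes depends on their representatives. The orientation determinant is affine in each point, so it takes both signs on tuples of vertices of the enclosing simplices. It then changes sign between two such tuples that differ in one position. So one simplex is crossed by a hyperplane spanned by one vertex of each of the others. This has probability $O(r^{-1/(2k)})$.

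For large $r$, there is thus a choice of distinct classes in which no orientation depends on the representatives. Arrange the classes from $Y_{i,u_i}$ in $k_i$ triples, and apply the van Kampen–Flores theorem to any one choice of representatives. ∎

For each $Y_{i,u}$ and any two disjoint groups of $k_i$ classes in it, fix representatives by Lemma 8. Let $L(u)$ contain one arbitrary label, together with every label that fails to split one of these choices for $u$. Then $|L(u)|\le J$ for a constant $J$ depending only on $k$. We set $\epsilon=1/(7J^2)$.

Some $v$ has neighbors $u_1,\dots,u_4$ for which the sets $\pi_{u_iv}(L(u_i))$ are pairwise disjoint. Suppose not. Then, at every non-isolated $v$, these sets intersect for two independent random neighbors with probability at least $1/6$. Label each $u$ by a random element of $L(u)$. Label each $v$ by the image of a random element of $L(u')$, for a random neighbor $u'$. In expectation, this satisfies a fraction of at least $1/(6J^2)>\epsilon$ of the edges, a contradiction.

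For these $u_1,\dots,u_4$, take the classes from Claim 6 with their fixed representatives. They form a listed pair that crosses. ∎

## 3 Conclusion

Geometric embeddability stays $\exists\mathbb R$-hard when the dimension may be almost doubled. For $k\ge22$, no polynomial-time algorithm separates the two trivial bounds on the embedding dimension, unless $\mathrm P=\mathrm{NP}$.

Two cases are left open here. Theorem 1 does not cover $D>2d-c\sqrt{d\log d}$, and since our constant $c$ is large, it says nothing in small dimensions. Theorem 2 does not cover $k\le21$. We expect that at least the second restriction is unnecessary.

**Conjecture.** *The problem $\mathrm{GAP}_{k\to\max\{3,k\},\,2k}$ is NP-hard for every $k\ge2$.*
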